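# The Complexity of Envy-Free Ride Allocation on a Line

Claude

*Autonomous unpublished manuscript*

## Abstract

In fair ride allocation on a line, agents are assigned to taxis of limited capacity, and each fare is divided by the Shapley value. Amano, Igarashi, Kawase, Makino and Ono gave polynomial-time algorithms for finding an envy-free allocation when the number of taxis is constant or the capacities are at most four. They left the general case open and expected NP-hardness already for constant capacity. We settle both questions. The general problem is strongly NP-complete, even with identical taxis and pairwise distinct destinations. In contrast, it is solvable in polynomial time for every constant capacity. We further show that the problem is W[1]-hard with respect to the capacity and with respect to the number $k$ of taxis. Under the Exponential Time Hypothesis, the known $n^{O(k)}$ running time for $n$ agents is optimal up to the constant in the exponent.

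## 1 Introduction

Suppose that the guests of a conference dinner return by taxi to hotels along one road. The fare for each stretch of road is divided equally among those still on board. Littlechild and Owen [1973] showed that this rule is the Shapley value of the *airport game*. A guest's payment then depends on her companions, and she may complain that she would pay less in someone else's seat. Can the organizer efficiently find a seating with no such complaint?

Amano et al. [2020] introduced this model and observed that an *envy-free* seating need not exist. For $n$ agents, they decide existence in time $O(n^{3k+2})$ with $k$ taxis, in time $O(n^6)$ if the maximum capacity $q$ is at most four, and in time $O(p^pn^4)$ with $p$ distinct destinations. Their second algorithm relies on the uniqueness of certain split patterns, which fails at capacity five. They ask for the complexity of the general problem and expect it to be NP-hard even for constant $q$.

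**Our contribution.** Our results are as follows, where ETH denotes the Exponential Time Hypothesis.

| Setting | Amano et al. | This paper |
|---|---|---|
| General | open | strongly NP-complete (Theorem 4.6) |
| Capacity $q$ | polynomial for $q\le4$ | polynomial for every fixed $q$ (Theorem 4.2); W[1]-hard (Theorem 4.10) |
| $k$ taxis | $O(n^{3k+2})$ | W[1]-hard; no $f(k)n^{o(k)}$ time under ETH (Theorem 4.6) |

In particular, the expected hardness for constant capacity fails unless P = NP.

Our algorithm rests on a geometric property: in an envy-free allocation, the line can be cut recursively so that only $O(q^2\log q)$ taxis have passengers both inside and outside any piece. The first hardness proof stores a solution in the numbers of empty seats. The second stores it in the choice of destinations whose agents are split among additional taxis.

### 1.1 Related Work

The closest work is that of Amano et al. [2020], whose statements we quote from the arXiv version. We use their locality and split properties. They also prove NP-hardness for two relaxations of envy-freeness, but those results do not imply hardness of envy-freeness itself. Levinger et al. [2019] study the computation of the Shapley value in ride-sharing, and McKay et al. [2022] study envy-freeness in hedonic games with coalitions of size three.

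Our dynamic program follows the standard method of keeping one partial solution for each behavior at the boundary [Cygan et al., 2015]. The nesting in Lemma 4.3 resembles that of ordered multi-stack computations, whose treewidth was bounded by Madhusudan and Parlato [2011], although we do not use their result.

Both reductions start from CLIQUE. It is NP-complete [Karp, 1972] and W[1]-hard in the clique size $\kappa$ [Downey and Fellows, 1995]. Under ETH, it has no $f(\kappa)N^{o(\kappa)}$-time algorithm on $N$-vertex graphs for any computable $f$ [Chen et al., 2006].

## 2 Model

There are agents $A=[n]$ with rational destinations $0<x_1\le\dots\le x_n$, also called *types*, and $k$ taxis with capacities $q=q_1\ge\dots\ge q_k$. We may assume $q\le n$. An *allocation* $\mathcal T=(T_1,\dots,T_k)$ partitions $A$ into possibly empty sets. It is *feasible* if $|T_i|\le q_i$ for all $i$. A *coalition* is a nonempty set of agents, and $T\in\mathcal T$ always refers to a nonempty part.

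For a coalition $T$, let $T_{=x}$ be its set of agents of type $x$, and put
$$n_T(r)=|\{a\in T: x_a\ge r\}|,\qquad \varphi(T,x)=\int_0^x\frac{dr}{n_T(r)},$$
with $\varphi(T,x)=\infty$ if $n_T(x)=0$. An agent $a\in T\in\mathcal T$ pays $\Phi(a)=\varphi(T,x_a)$.

## 3 Solution concept

An agent $a$ *envies* a member $b$ of another coalition $T$ if $\varphi(T-b+a,x_a)<\Phi(a)$. An allocation is *envy-free* if this never happens. EF-RIDE is the problem of deciding whether an envy-free feasible allocation exists. It clearly belongs to NP.

Define
$$g(T,x)=\int_0^x\frac{dr}{\min\{|T|,\,n_T(r)+1\}}.$$
For $a\notin T$, $b\in T$ and $r\le x_a$, we have $n_{T-b+a}(r)\le\min\{|T|,n_T(r)+1\}$, with equality if $b$ has the first (smallest) type in $T$. Hence $\mathcal T$ is envy-free if and only if
$$\Phi(a)\le g(T,x_a)\qquad\text{for all }T\in\mathcal T\text{ and }a\notin T.\tag{1}$$
The function $g(T,\cdot)$ is increasing with slopes at most $1$, and
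$$x/|T|\le g(T,x)\le\varphi(T,x).\tag{2}$$
The second inequality is strict when $x$ exceeds the first type of $T$.

## 4 Envy-free allocations

We begin with some basic properties. They are the locality and split properties of Amano et al. [2020], with small additions.

**Lemma 4.1.** *An envy-free feasible allocation $\mathcal T$ has the following properties.*

*(i) All agents of type $x$ pay the same amount $P(x)$, and $P(x)\le\varphi(T,x)$ for every $T\in\mathcal T$. For types $x<y$, we have $0\le P(y)-P(x)\le y-x$.*

*(ii) If $x$ is a type of $T\in\mathcal T$ other than its first, then $A_{=x}\subseteq T$.*

*(iii) If distinct $T,T'\in\mathcal T$ have the same size, the same first type $x$, and second types $y\le y'$, then $|T_{=x}|<|T'_{=x}|$.*

*(iv) For each $m\ge2$, at most one coalition of size $m$ has exactly one agent of its first type.*

*Proof.* (i) By (1) and (2), $\Phi(a)\le\varphi(T,x_a)$ for all $a$ and $T$. This gives everything except the last upper bound. Let $T$ contain type $x$. If it also contains type $y$, the bound is clear. Otherwise $P(y)\le g(T,y)\le g(T,x)+y-x\le P(x)+y-x$.

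(ii) We have $g(T,x)<P(x)$, so an agent of type $x$ outside $T$ would violate (1).

(iii) Let $m$ be the common size. The inequality $\varphi(T,y)\le g(T',y)$ reduces to $m-|T_{=x}|\ge m-|T'_{=x}|+1$.

(iv) If $T,T'$ are two such coalitions with second types $y\le y'$, then $\varphi(T,y)>y/m=g(T',y)$, contradicting (1). ∎

### 4.1 Constant capacity

**Theorem 4.2.** *For maximum capacity $q\ge2$, one can find an envy-free feasible allocation, or report that none exists, in time $n^{O(q^3\log q)}$ times a polynomial in the input length.*

Fix an envy-free feasible allocation $\mathcal T$. A *leg* of $T\in\mathcal T$ is a pair $(u,v)$ of consecutive distinct types of $T$. Its *length* is $v-u$ and its *load* is $r=n_T(v)\in[q-1]$. On $[u,v]$, the functions $\varphi(T,\cdot)$ and $g(T,\cdot)$ have slopes $1/r$ and $1/(r+1)$. Thus, for every type $z$ with $u<z<v$,
$$P(v)=P(u)+\frac{v-u}{r},\qquad P(z)\le P(u)+\frac{z-u}{r+1}.\tag{3}$$

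**Lemma 4.3** (Nesting lemma). *Let $(u,v)$ and $(u',v')$ be two legs, with loads $r$ and $r'$.*

*(a) If $u\le u'\le v\le v'$, then $r>r'$. Hence two legs of equal load that intersect are strictly nested.*

*(b) If $r=r'$ and $u<u'<v'<v$, then $u'-u\ge(v'-u')/q$ and $v-v'\ge(v'-u')/q^2$.*

*Proof.* (a) If the legs belong to one coalition, then $u'=v$ and the claim is clear. Otherwise $u'<v<v'$ by Lemma 4.1(ii). Let $T$ be the coalition of $(u,v)$. By Lemma 4.1(i) and (3),
$$P(u')+\frac{v-u'}r\le\varphi(T,u')+\frac{v-u'}r=P(v)\le P(u')+\frac{v-u'}{r'+1}.$$
Hence $r\ge r'+1$.

(b) Since $P(u)\le P(u')$, (3) gives $(v'-u')/r\le(v'-u)/(r+1)$, that is, $u'-u\ge(v'-u')/r$. Moreover,
$$v-v'\ge P(v)-P(v')\ge\frac{v-u}r-\frac{v'-u}{r+1}\ge\frac{v-u}{r(r+1)}\ge\frac{v'-u'}{q^2}.\qquad∎$$

For a set $I$ of reals, let $A_I=\{a:x_a\in I\}$. A coalition *crosses* $I$ if it meets both $A_I$ and $A\setminus A_I$. A leg $(u,v)$ *covers* a point $\gamma$ if $u\le\gamma<v$. An interval $(\alpha,\beta]$ is *good* if every leg covering $\alpha$ or $\beta$ has length at least $(\beta-\alpha)/(3q)$. In particular, $(0,x_n]$ is good. Put
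$$w=2q\bigl(2+q\lceil\log_2(3q^3)\rceil\bigr).$$

**Lemma 4.4** (Decomposition lemma). *At most $w$ coalitions of $\mathcal T$ cross a good interval. Every good interval can be cut, at a point of its middle third, into two good intervals.*

*Proof.* Let $I=(\alpha,\beta]$ be good, with length $\lambda$. A crossing coalition has a leg with exactly one end in $I$. Either this leg covers $\alpha$ and its right end is in $I$, or it covers $\beta$ and its left end is in $I$.

Fix one of these two cases and a load. By Lemma 4.3, the corresponding legs are nested, and their lengths $\ell_1<\dots<\ell_h$ satisfy $\ell_{j+1}\ge(1+1/q)\ell_j$. Suppose $h\ge2$. The ends in $I$ of the two longest legs differ by at least $\ell_{h-1}/q^2$, so $\ell_{h-1}\le q^2\lambda$. As $\ell_1\ge\lambda/(3q)$, we get $(1+1/q)^{h-2}\le3q^3$, and hence $h\le2+q\log_2(3q^3)$. Summing over cases and loads proves the first claim.

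Call a leg *short* if its length is less than $\lambda/(3q)$. Start at $\gamma_0=\alpha+\lambda/3$. While some short leg covers $\gamma_i$, choose such a leg $(u_i,v_i)$ with $v_i$ largest and set $\gamma_{i+1}=v_i$. By maximality, successive legs satisfy
$$u_i\le\gamma_i<u_{i+1}\le v_i<v_{i+1}.$$
Their loads decrease by Lemma 4.3(a), so there are fewer than $q$ steps. We therefore stop at a point of the middle third that no short leg covers. Cutting there gives two good intervals. ∎

The decomposition depends on the unknown $\mathcal T$, so our algorithm considers all *ranges*, that is, nonempty sets of consecutive types. A *partial solution* for a range $I$ is a family $\mathcal S$ of pairwise disjoint coalitions of size at most $q$ such that each meets $A_I$, together they cover $A_I$, and no agent of $A_I$ envies a member of another coalition in $\mathcal S$. Its members contained in $A_I$ are called *inner*. Its *signature* consists of:

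- the family $\mathcal B$ of members crossing $I$;
- the number of inner members of each size;
- the values $\mu_r=\max_{a\in A_I}(\Phi(a)-x_a/r)$ for $r\in[q]$;
- the value $\omega=\min\{g(T,x_n)-x_n: T\text{ inner}\}$, with $\min\emptyset=\infty$.

There are at most $(n+1)^q$ coalitions of size at most $q$. Each $\mu_r$ is determined by one coalition and one agent, and $\omega$ by one coalition. So there are $n^{O(qw)}$ signatures with $|\mathcal B|\le w$.

**Lemma 4.5.** *Let a range $I$ consist of a range $I_1$ followed by a range $I_2$, with partial solutions $\mathcal S_1$ and $\mathcal S_2$. Their signatures determine whether $\mathcal S_1\cup\mathcal S_2$ is a partial solution for $I$ and, if so, its signature.*

*Proof.* The union is pairwise disjoint exactly when the following hold: each member of $\mathcal B_1$ meeting $A_{I_2}$ lies in $\mathcal B_2$, each member of $\mathcal B_2$ meeting $A_{I_1}$ lies in $\mathcal B_1$, and distinct members of $\mathcal B_1\cup\mathcal B_2$ are disjoint. Assume this.

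It remains to test, for $i=1,2$, whether an agent of $A_{I_i}$ envies a member of some $T\in\mathcal S_{3-i}\setminus\mathcal S_i$. Such a $T$ has no agent in $A_{I_i}$. Thus $g(T,x)=x/r+c$ on $I_i$ for some $r\in[q]$ and some constant $c$. There is no envy exactly when the value $\mu_r$ of $\mathcal S_i$ is at most $c$.

If $T$ is crossing, it is listed in the signature. If it is inner in $\mathcal S_2$, then $r=|T|$ and $c=0$, so only its size matters. If it is inner in $\mathcal S_1$, then $r=1$, and the least $c$ among these coalitions is the value $\omega$ of $\mathcal S_1$.

Finally, the crossing members of the union are the members of $\mathcal B_1\cup\mathcal B_2$ that cross $I$. The remaining members of $\mathcal B_1\cup\mathcal B_2$ become inner, which determines the new counts and the new $\omega$. Each new $\mu_r$ is the larger of the two old values. ∎

**Algorithm 1.** For each range, keep a table with at most one partial solution per signature, subject to $|\mathcal B|\le w$.

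1. For each range $\{x\}$, try every family $\mathcal B$ of at most $w$ crossing coalitions of size at most $q$, and every $m\in[q]$. If possible, group the remaining agents of type $x$ into coalitions of size $m$. Store the result if it is a partial solution.
2. Process the other ranges in order of size. For every cut into two ranges and every pair of their stored solutions, store the union if it is a partial solution.
3. Return a stored solution for the range of all types whose coalitions, sorted by decreasing size, fit the $k$ taxis. If there is none, report nonexistence.

*Proof of Theorem 4.2.* Any returned allocation is envy-free and feasible. Conversely, let $\mathcal T$ be envy-free and feasible. Apply Lemma 4.4 recursively to $(0,x_n]$ until every piece has at most one type. This terminates because lengths shrink by a factor of at least $3/2$.

For the range $I$ of types in a nonempty piece, the coalitions of $\mathcal T$ meeting $A_I$ form a partial solution with at most $w$ crossing members. We claim that its signature occurs in the table. If $I$ has one type, its inner coalitions have equal size by envy-freeness, and the signature does not depend on how their agents are grouped. So Step 1 finds it. For larger ranges, the claim follows by induction from Lemma 4.5, ignoring cuts that leave one side without types.

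The table for all types therefore contains a solution with the same coalition sizes as $\mathcal T$, and Step 3 succeeds. The time bound follows from $qw=O(q^3\log q)$. ∎

### 4.2 Hardness of the general case

**Theorem 4.6.** *EF-RIDE is NP-complete and is W[1]-hard with respect to $k$. Under ETH, it has no $f(k)n^{o(k)}$-time algorithm for any computable $f$. This holds even if all capacities are equal and the destinations are distinct integers in $[n^4]$.*

We pass through an auxiliary problem, BALANCE. Its input, in unary, consists of integers $b_1,\dots,b_k$ and a list of *tests* $(u,v,\theta,\pi)$, where $1\le u<v\le k$, $\theta\in\mathbb Z+\frac12$ and $\pi\in\mathbb Z$. Given $h\in\mathbb Z^k$, the *winner* of a test is $u$ if $h_u-h_v<\theta$, and $v$ otherwise. The other index is the *loser*. A solution is an integer vector with $h_1>\dots>h_k\ge0$ and
$$h_i+\sum_{\text{tests won by }i}\pi=b_i\qquad(i\in[k]).\tag{4}$$
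Every solution satisfies $\sum_ih_i=H$, where $H=\sum_i b_i-\sum_{\text{tests}}\pi$.

**Lemma 4.7.** *CLIQUE with clique size $\kappa$ reduces in polynomial time to BALANCE with $k=\kappa+2$ and $H>0$.*

*Proof.* Let the graph have vertex set $[N]$, with $2\le\kappa\le N$. We use the standard device of labeling vertices by a Sidon set. Put $s_a=Na^2+a$. For $a>a'$, division of $s_a-s_{a'}$ by $N$ recovers $a^2-a'^2$ and $a-a'$, and hence $a$ and $a'$.

Let $H=ks_N$. For $u<v$, define $\chi_{uv}:[H]\to\{0,1\}$ as follows. Put $\chi_{1v}=0$. For $1<u<k$, let $\chi_{uk}$ be the indicator of $\{s_1,\dots,s_N\}$. For $1<u<v<k$, let $\chi_{uv}$ be the indicator of the positive differences $s_a-s_{a'}$ with $aa'$ an edge.

Put $F_{uv}(d)=\chi_{uv}(d)$ if $v<k$, and $F_{uk}(d)=\chi_{uk}(d)-d$. Extend by $F_{uv}(0)=F_{uv}(H+1)=0$. For every $u<v$ and $d=0,\dots,H$, create the test
$$\bigl(u,\ v,\ d+\tfrac12,\ F_{uv}(d)-F_{uv}(d+1)\bigr).$$
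The values $\pi$ of these tests sum to zero. If $h_u-h_v\in[H]$, then $u$ wins a total of $F_{uv}(h_u-h_v)$ from them, and $v$ wins its negative.

Set $b_1=0$, $b_i=(k-i)-(i-2)$ for $1<i<k$, and $b_k=H-(k-2)$. These sum to $H$, so the two uses of $H$ agree. For a strictly decreasing nonnegative $h$ with sum $H$, the first equation of (4) says $h_k=0$. Given this, the equation for $1<i<k$ says
$$\sum_{v>i}\chi_{iv}(h_i-h_v)-\sum_{1<u<i}\chi_{ui}(h_u-h_i)=(k-i)-(i-2).$$
By induction on $i$, these equations hold exactly when all the indicators in them equal $1$. This means that $h_2,\dots,h_{k-1}$ are the labels of a clique.

Conversely, list the labels of a clique in decreasing order as $h_2,\dots,h_{k-1}$. Set $h_k=0$ and $h_1=H-\sum_{i>1}h_i\ge2s_N$. The first $k-1$ equations hold, and the last follows by summation. ∎

We now simulate BALANCE, with $h_i$ as the number of empty seats in taxi $i$.

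**The schedule.** Suppose there are $m$ tests. Give the $j$th test the *center* $c=2k+21j$. Put $t_i=2k+21m+11+i$ and $\tau=t_k$. The *anchors* of taxi $i$ are $-i$, $2i$, $t_i$ and, for each test $(u,v,\theta,\pi)$ with center $c$,
$$\begin{aligned}&c-5,\ c,\ c+3,\ c+4&&\text{if }i=u,\\&c-9,\ c-8,\ c,\ c+3,\ c+10,\ c+11&&\text{if }i=v.\end{aligned}$$
We place *blocks* at distinct integer times in $[-\tau,\tau]$. Each has an *owner*, which may depend on $h$. Each non-closing block, at time $t$, also has a weight $w_t$.

- Taxi $i$ owns an *opening* block of weight $i$ at time $-2i$ and a *closing* block at time $t_i$.
- Taxi $i$ owns a *routing* block at each of its anchors $t$ other than $-i$, $t_i$ and those of the form $c$ or $c+3$. Its weight is $t^+-t^-$, where $t^-<t<t^+$ are consecutive anchors of $i$.
- Each test has blocks at times $c,c+1,c+2,c+3$, of weights $8,12,9,4$. Their owners are the winner, the loser, $v$ and the winner, respectively.

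Since $8+4=12$, the total weight $W_i$ owned by $i$ does not depend on $h$. Let
$$\Lambda_i(t)=\sum_s w_s(t-s),$$
where $s<t$ ranges over the times of the non-closing blocks owned by $i$.

**Lemma 4.8.** *Suppose $i$ owns the block at time $t$, and let $j\ne i$ satisfy $t\le t_j$. Then $\Lambda_j(t)\ge\Lambda_i(t)+1$, except in the following cases, where $\Lambda_j(t)=\Lambda_i(t)$:*

*(a) $t=-2i$ and $j<i$;*

*(b) $t\in\{c,c+3\}$ for a test with $\{u,v\}=\{i,j\}$.*

*Proof.* The claim for opening blocks is immediate. The chord of the parabola $t^2$ between $a$ and $a'$ has slope $a+a'$. After its opening block, $\Lambda_i$ follows the line $it+2i^2$, which contains the chord between $-i$ and $2i$. A routing block changes the slope from $t^-+t$ to $t+t^+$, so it turns one chord into the next.

Near a test, subtract the tangent $2ct-c^2$ and write $z=t-c$. The parabola becomes $z^2$, and $u$ and $v$ arrive at $(0,0)$ with slopes $-5$ and $-8$. Their subsequent values are:

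| Winner | Taxi | $z=0$ | $z=1$ | $z=2$ | $z=3$ | Outgoing slope |
|---|---|---|---|---|---|---|
| $u$ | $u$ | 0 | 3 | 6 | 9 | 7 |
| $u$ | $v$ | 0 | −8 | −4 | 9 | 13 |
| $v$ | $u$ | 0 | −5 | 2 | 9 | 7 |
| $v$ | $v$ | 0 | 0 | 0 | 9 | 13 |

In both cases, they leave along the chords to their next anchors, $z=4$ and $z=10$. At $z=1,2$, the owner is strictly below the other participant.

Thus, at each positive block time $t$, the owner has value at most $t^2$. Any $j$ not covered by the table is strictly between two anchors on a chord, so its integer value is at least $t^2+1$. ∎

**The instance.** Let $R$ be the least positive integer that is at least $\sum_i|b_i|+2\sum_{\text{tests}}|\pi|$ and at least every $|\theta|$. Then $H+\sum|\pi|\le R$. Put
$$K=4R,\qquad X=100\tau R,\qquad W=R+XK\sum_iW_i,\qquad q=4XW^2.$$
There are $k$ taxis of capacity $q$. For each test, set
$$(\eta_{c-9},\eta_{c-8},\eta_{c+10},\eta_{c+11})=(\theta,-\theta,-\theta,\theta),\qquad\pi_c=\pi.$$
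All other $\eta_t$ and $\pi_t$ are zero. A non-closing block at time $t$ consists of $X(Kw_t+\eta_t)+\pi_t$ agents. The closing block of $i$ consists of $q-XKW_i-b_i$ agents. These sizes are integers in $[q]$. The agents of the block at time $t$ receive distinct multiples of $q^{-3}$ in $[X+t,X+t+q^{-2})$ as destinations.

There are $n=kq-H$ agents. Hence every feasible allocation has $|T_i|=q-h_i$ with $h_i\ge0$ and $\sum_ih_i=H$.

**Lemma 4.9.** *Consider a feasible allocation with $h_1>\dots>h_k$ in which every block before time $t$ rides entirely with its owner. Let $i$ own the block at time $t$, and put $z=X+t$. Then $g(T_j,z)>\varphi(T_i,z)+q^{-2}$ for all $j\ne i$.*

*Proof.* First consider any $j$ with $t\le t_j$, including $j=i$. For $r\le z$, put $d(r)=q-n_{T_j}(r)$. This is $h_j$ plus the number of agents dropped before $r$, so $d(r)\le W$. We integrate the identity
$$\frac{q^2}{q-d}=q+d+\frac{d^2}{q-d}$$
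over $[0,z]$. Since $z\le2X$, the last term contributes between $0$ and $1$. Moving each agent to the left end of her block increases $\int d$ by at most $Wq^{-2}\le1$. Also $|h_jt+\sum_s\pi_s(t-s)|\le\tau R$, where $s<t$ ranges over the blocks of $j$. Therefore
$$\bigl|q^2\varphi(T_j,z)-qz-XL_j\bigr|\le\tau R+1,\tag{5}$$
where
$$L_j=K\Lambda_j(t)+\Theta_j+h_j,\qquad\Theta_j=\sum_s\eta_s(t-s).$$
Here $\Theta_j=\theta$ if $j=v$ and $c-8\le t\le c+10$ for some test, and $\Theta_j=0$ otherwise.

For $j\neq i$, we have $L_j-L_i\ge\frac12$. Indeed, outside the exceptions of Lemma 4.8, the difference is at least $K-3R\ge1$. In case (a) it is $h_j-h_i\ge1$. In case (b) it is $|h_u-h_v-\theta|\ge\frac12$, because $i$ is the winner.

The integrands of $\varphi(T_j,z)$ and $g(T_j,z)$ agree up to $X-\tau$ and differ by at most $4q^{-2}$ afterwards. Hence (5) gives
$$q^2\bigl(g(T_j,z)-\varphi(T_i,z)\bigr)\ge X/2-2(\tau R+1)-8\tau>1.$$

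Now suppose $t>t_j$. Taxi $j$ carries at most $XKW_j+b_j\le W$ agents on $[z-\frac12,z]$. Consequently,
$$g(T_j,z)\ge\frac{z-1/2}{q}+\frac1{2(W+1)}>\frac{z+2}q,\qquad\varphi(T_i,z)\le\frac z{q-W}\le\frac{z+1}q.\qquad∎$$

*Proof of Theorem 4.6.* The number of agents in the blocks owned by $i$ is
$$q-b_i+\sum_{\text{tests won by }i}\pi.\tag{6}$$

Suppose that $h$ solves BALANCE, and give every block to its owner. By (4) and (6), $|T_i|=q-h_i$. For an agent $a\in T_i$ in the block at time $t$, Lemma 4.9 gives
$$\Phi(a)\le\varphi(T_i,X+t)+q^{-2}<g(T_j,x_a)\qquad(j\ne i).$$
The allocation is thus feasible and envy-free.

Conversely, take an envy-free feasible allocation. All destinations are distinct, so the sizes $q-h_i$ are distinct by Lemma 4.1(iv). Rename the taxis so that $h_1>\dots>h_k$. Suppose that some block does not ride entirely with its owner. Take the first such block, with time $t$, owner $i$ and an agent $a\in T_j$, $j\ne i$. By Lemma 4.9,
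$$\Phi(a)\ge g(T_j,X+t)>g(T_i,X+t)+q^{-2}\ge g(T_i,x_a),$$
contradicting (1). Hence (6) equals $q-h_i$ for every $i$, and $h$ solves BALANCE.

All numbers are polynomially bounded in the BALANCE instance. Multiplying the destinations by $q^3$ preserves envy and gives distinct integers of size at most $2Xq^3\le n^4$. With Lemma 4.7, we have a polynomial reduction from CLIQUE with $k=\kappa+2$, which implies all the assertions. ∎

### 4.3 Hardness with respect to capacity

We finally show that the exponent in Theorem 4.2 must depend on $q$, unless FPT = W[1]. The notation of Section 4.2 is no longer in force.

**Theorem 4.10.** *EF-RIDE is W[1]-hard with respect to $q$, even if all capacities equal $q$ and $n=kq$.*

We reduce from the following problem. There are variables $z_1,\dots,z_\kappa\in[D]$ and constraints $f(z_v)\le f'(z_{v'})$, each given by two tables of rationals in $[0,1]$. The parameter is the total number of variables and constraints.

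This problem is W[1]-hard. To express CLIQUE, use a variable ranging over vertices for each position in the clique, and a variable ranging over ordered edges for each pair of positions. Two inequalities force an end of an edge to equal the corresponding vertex. Values can be repeated to equalize the domains.

**Numbers.** Give each variable $v$ the *slots* $(v,1),\dots,(v,d)$, where $d\ge2$ is one more than the maximum number of occurrences of a variable. Assign each side of each constraint to its own slot $l$ of the relevant variable, leaving $(v,d)$ unused. Call $l$ a *left* or *right* slot accordingly, and let $f_l$ be its table. Unused slots have $f_l=0$. Put $f_l(D+1)=0$ for all slots.

Let $\delta_l=1$ for right slots and $\delta_l=0$ otherwise. For the $h$th constraint, put $G_l=(2h-1)d$ on its left slot and $G_l=2hd$ on its right slot. Unused slots have $G_l=0$.

Let $m=\kappa d$ and $M=100m^3$, and note that $\sum_lG_l\le m^3$. Let
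$$\alpha_1,\beta_{1,1},\dots,\beta_{1,d},\ \alpha_2,\beta_{2,1},\dots,\beta_{\kappa,d}$$
be the successive powers $M,M^2,\dots$, and let $\beta$ be the last of them. For $l=(v,j)$, define
$$e_l=\alpha_v+j,\qquad F_l=\beta_l-e_l,\qquad E_v=\sum_je_{v,j},\qquad C_v=\sum_j\beta_{v,j}.$$
Put $B=\beta^2$ and $q=B^2$. For $z\in[D+1]$, define the *scale* $s_{v,z}=B^{(v-1)(D+1)+z}$.

We measure positions from $Y=2q^2s_{\kappa,D+1}$, so position $y$ means destination $Y+y$. For a coalition $T$ of size $q$, write
$$\hat\varphi(T,y)=\varphi(T,Y+y)-(Y+y)/q,$$
and define $\hat g$ likewise. Both are nonnegative and nondecreasing, with slopes of the form $\sigma(r)=1/r-1/q$. The *excess* of an agent of $T$ at position $y$ is $\hat\varphi(T,y)$.

**The instance.** There are $k=m(D+1)+1$ taxis of capacity $q$, and four groups of agents from left to right. The agents of a *block* share one destination.

1. For $v\in[\kappa]$ and $z\in[D]$, the *head type* $(v,z)$ has $C_v$ agents at position $-q^2s_{v,z}$.
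2. The *separator* has $q$ agents at distinct positions in $(-1,0]$, the last at $0$.
3. For $l=(v,j)$ and $z\in[D+1]$, the *middle block* $(v,z,j)$, of slot $l$, has $q-\beta_l$ agents. Its position $y$ is the solution of
$$(q^2s_{v,z}+y)\,\sigma(q-e_l+\delta_l)=f_l(z)+y\,\sigma(F_l+\delta_l).\tag{7}$$
4. The *tail blocks* each have a size and a *rank*. Slot $l$ has a *large* block of size $F_l-G_l$ and rank $F_l$. If used, it also has a *small* block of size and rank $G_l$. Variable $v$ has an *extra* block of size and rank $E_v$.

Since $\sum_jF_{v,j}+E_v=C_v$, there are exactly $kq$ agents.

Writing $e=e_l-\delta_l$, the solution of (7) is
$$y=\frac{e\,s_{v,z}\,q/(q-e)-f_l(z)}{1/(F_l+\delta_l)-1/(q-e)}.$$
We have $1\le e/\alpha_v\le1+d/M$, $1-2/M\le(F_l+\delta_l)/\beta_l\le1$ and $\beta/q\le1/M$. Hence
$$0.9\,\alpha_v\beta_ls_{v,z}\le y\le1.1\,\alpha_v\beta_ls_{v,z},\qquad y+1<Bs_{v,z}.\tag{8}$$
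In particular, the middle blocks occur in lexicographic order, and each position is at least twice the preceding one.

The ranks are at least $2$ and differ pairwise by at least $2$. Place the tail blocks after the middle blocks in decreasing order of rank. With one kind of exception, a tail block is placed at $3q^2y^-$, where $y^-$ is the position of the preceding block. Since $\sigma(r-1)-\sigma(r)>q^{-2}$ for $2\le r\le q$,
$$y^-+(y-y^-)\sigma(r)<(y-y^-)\sigma(r-1)\qquad\text{whenever }y\ge3q^2y^-.\tag{9}$$

The exceptions are the small blocks of left slots. For a used slot $l$, let $\psi_l$ be the continuous function with $\psi_l(0)=0$ and slope $\sigma(F_l+\delta_l)$ up to its large block, then $\sigma(G_l+\delta_l)$. For a right slot, change the slope to $\sigma(1)$ after its small block.

Let $l$ and $l'$ be the left and right slots of a constraint. The small block of $l$ immediately follows that of $l'$, whose position we call $y'$. By (9), $\psi_{l'}(y')<\psi_l(y')$, and beyond $y'$ the function $\psi_{l'}$ has the larger slope. Place the small block of $l$ at the unique $y>y'$ with $\psi_l(y)=\psi_{l'}(y)$.

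The capacity depends only on the parameter, and the instance can be constructed in FPT time.

Given an assignment $(z_v)$ and a slot $l=(v,j)$, let $S_l$ be a coalition consisting of $e_l$ agents of head type $(v,z_v)$, the middle block $(v,z_v,j)$ and the tail blocks of $l$. It has size $q$. For a constraint with slots $l,l'$ of variables $v,v'$, let $y$ be the position of the small block of $l$. By (7),
$$\hat\varphi(S_l,y)=f_l(z_v)+\psi_l(y),\qquad\hat g(S_{l'},y)=f_{l'}(z_{v'})+\psi_{l'}(y).\tag{10}$$
Thus the agents of this block envy nobody in $S_{l'}$ exactly when the constraint holds.

**Lemma 4.11.** *A satisfying assignment yields an envy-free feasible allocation.*

*Proof.* Use the separator and the sets $S_l$ as coalitions. For $z\ne z_v$, divide head type $(v,z)$ into parts of sizes $\beta_{v,1},\dots,\beta_{v,d}$. Join the $j$th part to middle block $(v,z,j)$ if $z<z_v$, and to $(v,z+1,j)$ if $z>z_v$.

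Divide the remaining agents of head type $(v,z_v)$ into parts of sizes $\beta_{v,1}-E_v,\beta_{v,2},\dots,\beta_{v,d}$. Join the $j$th part to $(v,z_v+1,j)$, and add the extra block of $v$ to the first of these coalitions.

All coalitions have size $q$. In the order of their middle blocks, their head scales are nondecreasing. For a fixed head type, their numbers of head agents strictly increase in this order. These numbers are all at least $2$. We now check (1).

*Head and separator agents.* Head agents have excess zero. Separator agents have excess at most $1$, while every other coalition has $\hat g\ge B-1$ at their positions.

*Middle blocks.* Consider block $(v,z,j)$ at position $y$, and write $l=(v,j)$ and $s=s_{v,z}$. Suppose its coalition has $e$ head agents of scale $s'\in\{s,s/B\}$. By (8), $y\le qs'$, so the excess is
$$(q^2s'+y)\,\sigma(q-e)\le2es'.$$
Consider a coalition with a later middle block. If it has the same head type, it has at least $e+1$ head agents, and its value of $\hat g$ at $y$ is at least this excess. Otherwise that value is at least $Bs'\ge2es'$.

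The separator and each coalition with an earlier middle block carry fewer than $L$ agents on $(y/2,y]$, with $L$ as follows.

| Case | $L$ | Upper bound on the excess |
|---|---|---|
| $z<z_v$ | $\alpha_v/M$ | $2\beta_ls$ |
| $z=z_v$ | $\beta_l/M$ | $4\alpha_vs$ |
| $z>z_v$ | $\beta$ | $2\beta_ls/B$ |

By (8), such a coalition has $\hat g\ge(y/2)\sigma(L)\ge\alpha_v\beta_ls/(5L)$ at $y$. This exceeds the excess in each case.

*Tail blocks.* Consider a non-exceptional block of rank $r$ at $y=3q^2y^-$. Its coalition has $\hat\varphi\le y^-$ at $y^-$: at its middle block the excess is at most the position, and slopes are at most $1$. On $(y^-,y]$ it carries $r$ agents, while every other coalition carries at most $r-2$. So (9) excludes envy.

For the small block of a left slot $l$ with right slot $l'$, take $y^-$ to be the position preceding the small block of $l'$. The same argument applies to all coalitions except $S_{l'}$, and (10) handles $S_{l'}$. ∎

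**Lemma 4.12.** *Every envy-free feasible allocation contains coalitions $S_l$, for all slots $l$, that correspond to one assignment.*

*Proof.* All taxis are full. We proceed in three steps.

*Step 1: the form of the coalitions.* Suppose $T$ contains a head agent and a separator agent of type $x$. After the first drop-off, the integrands of $\varphi$ and $g$ differ by at least $q^{-2}$. Thus $P(x)-g(T,x)\ge B-1>2$. Some separator agent, of type $x'$, is outside $T$. By Lemma 4.1(i),
$$g(T,x')\le g(T,x)+1<P(x)-1\le P(x'),$$
a contradiction. So every coalition meeting the separator begins there, with a single agent. By Lemma 4.1(iv), the separator is itself a coalition.

Its last agent has positive excess, so by (1) no coalition begins at a positive position. By Lemma 4.1(ii), no middle or tail block is split. There are $k-1$ middle blocks, each larger than $q/2$. Hence each remaining coalition contains exactly one.

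By Lemma 4.1(i), the excess at a position $y\ge0$ is at most $y+1$. A coalition beginning at a head type of scale $s'$ has $\hat\varphi\ge q^2s'\sigma(q-1)\ge s'$ there. So (8) implies:
$$\text{the coalition of middle block }(v,z,j)\text{ begins at a head type of scale at most }s_{v,z}.\tag{11}$$
In particular, some coalition begins at the rightmost head type $(1,1)$. By Lemma 4.1(i), all head agents then have excess zero, so no coalition contains two head types.

Call the number of head agents in a coalition its *head count*. If its middle block has slot $l$, the head count is $\beta_l$ minus the total size of its tail blocks. By Lemma 4.1(iii), the head counts for a fixed head type strictly increase in the order of the middle blocks.

*Step 2: each variable selects one head type.* Fix a head type $(v,z)$. There are at most $2m$ tail blocks, and coalitions without tail blocks have only $m$ possible head counts. So at most $3m$ coalitions have this head type. Among them, let $\nu_l$ count the middle blocks of slot $l$. Let $\xi_l$ and $\zeta_u$ indicate whether they contain the large block of $l$ and the extra block of $u$, respectively.

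Their head counts sum to $C_v$. Expand this equation in powers of $M$, using
$$F_{u,j}-G_{u,j}=\beta_{u,j}-\alpha_u-(j+G_{u,j}),\qquad E_u=d\alpha_u+d(d+1)/2,$$
and counting small blocks in the constant term. After moving $C_v$ to the other side, all coefficients have absolute value at most $4m^3<M$, so all vanish. The coefficient of $\alpha_u$ gives $\sum_j\xi_{u,j}=d\zeta_u$. Together with the coefficient of $\beta_{u,j}$, this yields
$$\xi_{u,j}=\zeta_u,\qquad\nu_{u,j}=\zeta_u+\mathbf 1_{u=v}.\tag{12}$$

For $u<v$, (11) gives $\zeta_u=0$. Suppose $\zeta_u=1$ for some $u>v$, and consider the coalition counted by $\nu_{u,1}$. Its head count is at most $C_v<\alpha_u/2$. The coefficients in the expansion of this count are at most $M/25$ in absolute value, so those of $\alpha_u$ and all higher powers vanish. By the coefficients of the $\beta_{u,j}$, the coalition contains the large block of $(u,1)$ and no other large block of $u$. The coefficient of $\alpha_u$ is then $1$ or $1-d$, a contradiction.

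Thus the extra block of each variable $v$ rides with a head type $(v,z_v)$, which defines an assignment. By (12), this head type has two coalitions for each slot of $v$. Every other head type of $v$ has one for each slot of $v$. None has a middle, large or extra block of another variable.

*Step 3: the selected coalitions.* By (11) and induction on $z\le z_v$, middle block $(v,z,j)$ rides with head type $(v,z)$. Let $T_{v,j}$ be the coalition of $(v,z_v,j)$. The second coalition of head type $(v,z_v)$ and slot $(v,1)$ has a later middle block than all the $T_{v,j}$. Its head count is at most $\beta_{v,1}$, so their head counts are less than $\beta_{v,1}$.

If $T_{v,j}$ misses the large block of $(v,j)$, its head count exceeds $\beta_{v,j}/2$. Indeed, the large blocks of later slots do not fit, and all other available tail blocks total less than $\beta_{v,j}/2$. Hence $T_{v,d}$ contains its large block. As $G_{v,d}=0$, its head count is at most $\alpha_v+d$. The same bound follows for every $T_{v,j}$, so each contains its own large block.

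For $l=(v,j)$, this leaves $\alpha_v+j+G_l<2\alpha_v$ seats in $T_l$, too few for an extra block or another large block. Let $G'_l$ be the total size of the small blocks in $T_l$. Then
$$\alpha_v+j+G_l-G'_l\le\alpha_v+d.$$
Both $G_l$ and $G'_l$ are multiples of $d$, so $G'_l\ge G_l$. Summing over all slots forces equality throughout. The small blocks have distinct positive sizes, so induction from the smallest shows that each rides with its own slot. Therefore $T_l$ has exactly the form $S_l$. ∎

*Proof of Theorem 4.10.* A satisfying assignment gives an envy-free feasible allocation by Lemma 4.11. Conversely, Lemma 4.12 extracts an assignment from any such allocation, and (10) shows that it satisfies every constraint. ∎

## 5 Conclusion

Envy-free ride allocation on a line is strongly NP-complete, but it is solvable in polynomial time for every fixed capacity. Neither the capacity nor the number of taxis gives fixed-parameter tractability unless FPT = W[1]. For the number of taxis, the optimal exponent is linear under ETH. For the capacity, we do not know how far the exponent $O(q^3\log q)$ can be reduced. Our last reduction uses exponentially large destinations, so it also remains open whether the problem is FPT in $q$ when the destinations are integers given in unary.
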